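\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\id}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbf{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal not feeling the boundary estimates]{Optimal heat kernel estimates for general boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much the heat kernel $K(x,y;t)$ of a non-negative self-adjoint extension of the Laplacian on an open subset of $\R^d$ can depend on the boundary condition, given $t$ and the distances of $x$ and $y$ to the boundary. This yields a not feeling the boundary estimate which has the optimal order for all values of these three parameters, and the optimal constant for short times. On the diagonal, every such kernel lies between the Dirichlet and Neumann kernels of the inscribed ball. The proof combines finite propagation speed with a matrix-valued extremal function of exponential type.
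\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\R^d$, $d\geq2$, be open, and let $\Delta_U$ be any non-negative self-adjoint operator in $L^2(U;\C^N)$ that extends $-\nabla^2$ on $C_c^\infty(U;\C^N)$. The boundary condition may couple the components and need not be local. We write $\K_U(x,y;t)$ for the matrix-valued kernel of $e^{-t\Delta_U}$, and $\rho(x)$ for the distance from $x$ to $\partial U$. For the Laplacian $\Delta_0$ on the whole space the kernel is $\K_0=K_0\id$, where
\[
K_0(x,y;t)=(4\pi t)^{-d/2}\exp\Big(-\frac{|x-y|^2}{4t}\Big).
\]
Kac's principle of not feeling the boundary (\cite{Kac}) predicts that $\K_U-\K_0$ is very small for short times.

For the Dirichlet condition, a bound of van den Berg (\cite{Berg}, see \cite[(1.1)]{LS}) shows that on the diagonal the difference is $O(t^{-d/2}(\rho^2/t)^{d-1}e^{-\rho^2/t})$ when $t\le\rho^2$. For arbitrary $\Delta_U$, Li and Strohmaier (\cite[Theorem 1.1]{LS}) proved that
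\begin{equation}\label{LSbound}
\|\K_U(x,y;t)-\K_0(x,y;t)\|\leq\big(C_1\min(a,b)^{-d}+C_2\big)\frac{e^{-R^2/4t}}{t^{2\lceil\frac{d+1}{2}\rceil-\frac12}}\qquad\Big(t\le\frac{R^2}{8}\Big).
\end{equation}
Here $a=\rho(x)$, $b=\rho(y)$, $R=a+b$, the constants depend only on $d$, and $\|\cdot\|$ is the operator norm. Their tools are finite propagation speed, as in \cite{CGT}, and a Tauberian theorem of Safarov (\cite{Safarov}). More recently Frank and Larson (\cite{FL}) obtained diagonal bounds of the form $C_\varepsilon t^{-d/2}e^{-\rho^2/((1+\varepsilon)t)}$ for Neumann Laplacians. Their argument applies to any non-negative extension that satisfies an a priori bound of Gaussian type.

The purpose of this paper is to solve the extremal problem behind \eqref{LSbound}. Let $\B(x,r)$ be the open ball with centre $x$ and radius $r$, and let $\omega_r$ be the area of its boundary. Consider the entire functions
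\[
A_r(z)=\sum_{n=0}^\infty\frac{\Gamma(\frac d2)}{n!\,\Gamma(n+\frac d2)}\Big(\frac{r^2z}{4}\Big)^n,\qquad B_r(z)=\omega_r\,\partial_rA_r(z),
\]
and for $a,b,t>0$ define
\begin{equation}\label{defE}
E(a,b;t)=\max_{\gamma>0}\ \frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{e^{tz}\,dz}{\gamma B_a(z)A_b(z)+\gamma^{-1}A_a(z)B_b(z)}.
\end{equation}
We shall see that the integral is positive and that the maximum is attained.

\begin{theorem}\label{exact}
Let $a,b,t>0$. There is a real function $Q_0$ on $\R^d$, depending only on $d,a,b,t$ and vanishing outside $\B(0,a+b)$, such that
\begin{equation}\label{disc}
\|\K_U(x,y;t)-Q_0(x-y)\id\|\leq E(a,b;t)
\end{equation}
for all $U$, all $\Delta_U$, and all $x,y\in U$ with $\rho(x)\geq a$, $\rho(y)\geq b$. In particular,
\begin{equation}\label{twoE}
\|\K_U(x,y;t)-\K_0(x,y;t)\|\leq 2E(a,b;t).
\end{equation}
If $U$ is the union of two disjoint balls $\B(x,a)$ and $\B(y,b)$, then each of the values $\K_U(x,y;t)=\pm E(a,b;t)\id$ is attained by some $\Delta_U$.
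\end{theorem}

Thus, for every $a,b,t$, the largest change in the heat kernel that a change of boundary condition can cause is exactly $2E(a,b;t)$. For $|x-y|\geq a+b$ the best bound for the left hand side of \eqref{LSbound} is exactly $E(a,b;t)+K_0(x,y;t)$.

Now let $\mathcal E(a,b;t)$ be the supremum of the left hand side of \eqref{LSbound} over all $U,N,\Delta_U$ and all $x,y\in U$ with $\rho(x)=a$, $\rho(y)=b$. Theorem \ref{exact} gives $E\leq\mathcal E\leq2E$. We do not have a closed formula for $\mathcal E$ at a fixed time, but its order and its short-time asymptotics are as follows.

\begin{theorem}\label{size}
Let $R=a+b$.

\textup{(i)} For all $a,b,t>0$,
\[
\mathcal E(a,b;t)\asymp\Big(\frac1a+\frac Rt\Big)^{d/2}\Big(\frac1b+\frac Rt\Big)^{d/2}\Big(1+\frac{R^2}{t}\Big)^{-1/2}e^{-R^2/4t},
\]
where $\asymp$ means that the ratio lies between two positive constants depending only on $d$.

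\textup{(ii)} As $t/(ab)\to0$, both $E(a,b;t)$ and $\mathcal E(a,b;t)$ are asymptotic to
\begin{equation}\label{E0}
E_0=\frac{2\sqrt\pi}{\Gamma(\frac d2)}\,(4\pi t)^{-d/2}\Big(\frac{R^2}{4t}\Big)^{\frac{d-1}{2}}e^{-R^2/4t}.
\end{equation}
\end{theorem}

So the correct power of $1/t$ is $d-\frac12$, whereas \eqref{LSbound} has $d+\frac12$ for odd $d$ and $d+\frac32$ for even $d$. The power $d-\frac12$ also occurs in Sikora's sharp Gaussian upper bound for semigroups with a uniform diagonal estimate (\cite{Sikora}).

On the diagonal the extremal operators are classical. Let $K_a^{(D)}(t)$ and $K_a^{(N)}(t)$ be the values at $(0,0;t)$ of the Dirichlet and Neumann heat kernels of $\B(0,a)$.

\begin{theorem}\label{diagonal}
For all $U$, all $\Delta_U$, all $t>0$, and all $x\in U$ with $\rho(x)\geq a$,
\[
K_a^{(D)}(t)\id\leq\K_U(x,x;t)\leq K_a^{(N)}(t)\id.
\]
\end{theorem}

When $\Delta_U$ is the Neumann Laplacian, comparison with a centred ball goes back to Chavel (\cite{Chavel}) and Kendall (\cite{Kendall}); see \cite[Section 4]{LS}. Section \ref{semi} extends Theorems \ref{exact} and \ref{diagonal} to operators that are only bounded below.

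The proofs use the duality that underlies the Chebyshev--Markov inequalities. For Theorem \ref{diagonal} we combine finite propagation speed with the extremal minorant and majorant of the Gaussian. These two functions, and their construction by Laplace transforms, are due to Carneiro and Littmann (\cite{CL}; see \cite{CLV} for dimension one). Theorem \ref{exact} requires a $2\times2$ matrix of entire functions of three different exponential types. Its construction and positivity (Section \ref{extremal}) are the main new step.

\section{Vector-valued Laplacians}

We fix $a,b,t>0$, put $R=a+b$, and first collect some standard facts.

Let $\mathcal S$ be the class of infinite products $C\prod_{n\geq1}(1+z/\lambda_n)$ with $C,\lambda_n>0$ and $\sum1/\lambda_n<\infty$. With $\nu=\frac d2-1$ we have
\begin{equation}\label{bessel}
A_r(k^2)=\Gamma(\tfrac d2)\Big(\frac2{rk}\Big)^\nu I_\nu(rk),\qquad B_r(k^2)=\omega_rk\,\Gamma(\tfrac d2)\Big(\frac2{rk}\Big)^\nu I_{\nu+1}(rk).
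\end{equation}
We use the product formulae and asymptotics of Bessel functions (\cite[Chapters VII, XV]{Watson}). Both $A_r$ and $B_r/z$ belong to $\mathcal S$, and $A_r(z)=\prod_m(1+r^2z/j_m^2)$, where $j_m\asymp m$ are the positive zeros of $J_\nu$. Hence
\begin{equation}\label{Lambda}
\Lambda_r(z):=\frac{B_r(z)}{A_r(z)}=\frac{2\omega_r}{r}\sum_{m=1}^\infty\frac{z}{z+j_m^2/r^2}.
\end{equation}
Moreover $\Lambda_r(z)\sim\omega_r\sqrt z$ as $z\to+\infty$, and
\begin{equation}\label{growth}
|A_r(-\xi^2)|+\frac{|B_r(-\xi^2)|}{1+|\xi|}\leq C_r(1+|\xi|)^{-\frac{d-1}2}e^{r|\Im\xi|}\qquad(\xi\in\C).
\end{equation}
The function $x'\mapsto A_{|x'-x|}(z)$ is the solution of $\nabla^2u=zu$ that is radial about $x$ and equals $1$ at $x$. Averaging over rotations shows that every solution $u\in H^1(\B(x,r))$ satisfies
\begin{equation}\label{mean}
\frac1{\omega_r}\int_{\partial\B(x,r)}u=A_r(z)u(x),\qquad\int_{\B(x,r)}\nabla^2u=B_r(z)u(x).
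\end{equation}

Call a function $h$ \emph{admissible} if it is holomorphic in $\Re z>0$, real for $z>0$, and decays faster than any power of $|z|$ in each half-plane $\Re z\geq\varepsilon>0$. Then
\[
\check h(s)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{sz}h(z)\,dz
\]
is real and smooth, vanishes for $s\leq0$, is $O(e^{\varepsilon s})$ for each $\varepsilon>0$, and has Laplace transform $h$. If $1/h\in\mathcal S$, then $h$ is admissible and $\check h$ is a positive multiple of the density of a sum of independent exponential random variables. In this case $\check h$ is \emph{positive and log-concave on} $(0,\infty)$ (\cite{Schoenberg}).

For admissible $h$ define the entire function
\[
T[h](\lambda)=\int_0^te^{-\lambda(t-s)}\check h(s)\,ds.
\]
For $\lambda\geq0$ this is the value at $t$ of the inverse Laplace transform of $h(z)/(z+\lambda)$. Writing $\int_0^t=\int_0^\infty-\int_t^\infty$ when $\Re\lambda\leq-1$, we find
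\begin{equation}\label{T1}
T[h](\lambda)=\begin{cases}O(1),&\Re\lambda\geq-1,\\ e^{-t\lambda}h(-\lambda)+O(1),&\Re\lambda\leq-1.\end{cases}
\end{equation}
Integration by parts gives
\begin{equation}\label{T2}
T[h](\lambda)=\check h(t)\lambda^{-1}+O(\lambda^{-2})\qquad(\lambda\to+\infty).
\end{equation}

\subsection{Finite propagation speed}\label{speed}

Let $\Pi$ be the spectral measure of $\Delta_U$, and fix an integer $m>d/4$. By interior elliptic regularity, $e_xf=((1+\Delta_U)^{-m}f)(x)$ defines a bounded map $e_x:L^2(U;\C^N)\to\C^N$ which is norm continuous in $x$. Define matrix-valued measures on $[0,\infty)$ by
\[
d\mu_{xy}(\lambda)=(1+\lambda)^{2m}e_x\,d\Pi(\lambda)\,e_y^*.
\]
For rapidly decreasing $\psi$ the operator $\psi(\Delta_U)$ has the continuous kernel $\int\psi\,d\mu_{xy}$. If $p,q\geq0$ and $|\psi|^2\leq pq$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
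\Big\|\int\psi\,d\mu_{xy}\Big\|^2\leq\Big\|\int p\,d\mu_{xx}\Big\|\,\Big\|\int q\,d\mu_{yy}\Big\|,
\end{equation}
with absolute convergence on the left whenever the integrals on the right are finite.

Let $\mathcal P_\ell$ be the set of entire functions $\psi$ such that $|\psi(\xi^2)|\leq C(1+|\xi|)^Ce^{\ell|\Im\xi|}$ on $\C$ for some $C$, and $\psi(\lambda)=O(\lambda^{-(d+1)/2})$ as $\lambda\to+\infty$. For such $\psi$ put
\[
\psi_0(x)=(2\pi)^{-d}\int_{\R^d}\psi(|\xi|^2)e^{ix\cdot\xi}\,d\xi.
\]
The next lemma is a form of the locality argument in \cite[Section 2.1]{LS}.

\begin{lemma}\label{local}
If $\rho(x)\geq a$, $\rho(y)\geq b$ and $\psi\in\mathcal P_{a+b}$, then $\psi$ is $\mu_{xy}$-integrable and
\begin{equation}\label{localeq}
\int\psi\,d\mu_{xy}=\psi_0(x-y)\id.
\end{equation}
The function $\psi_0$ vanishes outside $\B(0,a+b)$.
\end{lemma}

\begin{proof}
Let $f,g$ be test functions supported in $\B(x,\varepsilon)$ and $\B(y,\varepsilon)$, with $\varepsilon$ small. For $|s|<a-\varepsilon$ the free wave $u(s)=\cos(s\sqrt{\Delta_0})f$ stays in $C_c^\infty(U;\C^N)$. By uniqueness for $u''+\Delta_Uu=0$, it equals $\cos(s\sqrt{\Delta_U})f$. The same holds for $v(s)=\cos(s\sqrt{\Delta_0})g$ when $|s|<b-\varepsilon$. For $s_1,s_2$ in these ranges, the addition formula shows that
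\[
\langle f,\cos((s_1+s_2)\sqrt H)g\rangle=\langle u(s_1),v(s_2)\rangle+\Big\langle u'(s_1),\int_0^{s_2}v(s)\,ds\Big\rangle
\]
both for $H=\Delta_U$ and for $H=\Delta_0$. Thus $\langle f,\cos(s\sqrt H)g\rangle$ is the same for the two operators when $|s|<R-2\varepsilon$. By Fourier inversion, \eqref{localeq} holds whenever the Fourier transform of $\xi\mapsto\psi(\xi^2)$ lies in $C_c^\infty(-R,R)$. In that case $\psi_0$ vanishes outside $\B(0,R)$ by finite propagation speed in $\R^d$.

Choose an even function $\eta\geq0$ with $\eta(0)=1$ and $\hat\eta\in C_c^\infty(-1,1)$. Applying the case just proved to the pair $(x,x)$ and to $\eta(\sqrt{\lambda/L})$, with $L$ large, we get $\mu_{xx}([0,L])=O(L^{d/2})$. Hence $(1+\lambda)^{-(d+1)/2}$ is integrable for $\mu_{xx}$, likewise for $\mu_{yy}$, and by \eqref{CS} for $\mu_{xy}$.

Now let $\psi\in\mathcal P_R$ and $\frac12<\theta<1$. By the Paley--Wiener--Schwartz theorem, the function $\psi(\theta^2\xi^2)\eta((1-\theta)R\xi)$ has Fourier transform in $C_c^\infty(-R,R)$. Both assertions follow by dominated convergence as $\theta\to1$.
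\end{proof}

\subsection{Gluing two balls}\label{gluing}

For $\gamma>0$ put $L_1=\gamma\Lambda_a$, $L_2=\gamma^{-1}\Lambda_b$, and
\[
W_\gamma=A_aA_b(L_1+L_2),\qquad V_\gamma=A_aA_b(L_1-L_2)=\gamma\,\partial_\gamma W_\gamma.
\]
Then $W_\gamma$ is the denominator in \eqref{defE}. By \eqref{Lambda}, $L_1+L_2$ maps the upper half-plane into itself. Its zeros and poles are simple and alternate along $(-\infty,0]$, starting with the zero at the origin. Let $-\lambda_n$ ($n\geq0$) be the zeros of $W_\gamma$ and $-\ell_n$ ($n\geq1$) those of $A_aA_b$, ordered and counted with multiplicity. It follows that
\begin{equation}\label{interlace}
0=\lambda_0<\ell_1\leq\lambda_1\leq\ell_2\leq\lambda_2\leq\cdots.
\end{equation}
Since $W_\gamma$ has order at most $\frac12$, Hadamard's theorem gives $W_\gamma/z\in\mathcal S$. So $1/W_\gamma$ is admissible, and its inverse Laplace transform $p_\gamma$ is positive on $(0,\infty)$.

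For $\Re z\geq\varepsilon>0$, \eqref{Lambda} gives $\Re\Lambda_r(z)\geq\Lambda_r(\varepsilon)$ and $|\Lambda_r(z)|\leq C_r|z|$. It also shows that $L_1(z)$ and $L_2(z)$ lie in the same closed quadrant. Therefore
\[
|W_\gamma|\geq\max\big(\gamma|B_aA_b|,\ \gamma^{-1}|A_aB_b|,\ |V_\gamma|\big)\qquad(\Re z>0).
\]
Consequently $zA_aA_b/W_\gamma^2$, $B_aB_b/W_\gamma^2$ and $V_\gamma/W_\gamma^2$ are admissible, $p_\gamma(t)$ may be differentiated in $\gamma$ under the integral sign, and $p_\gamma(t)=O(\min(\gamma,\gamma^{-1}))$. So the maximum $E=\max_\gamma p_\gamma(t)$ in \eqref{defE} is attained, and every maximizing $\gamma$ satisfies
\begin{equation}\label{critical}
\int_{1-i\infty}^{1+i\infty}e^{tz}\frac{V_\gamma(z)}{W_\gamma(z)^2}\,dz=0.
\end{equation}

We next realize $p_\gamma$ as a heat kernel. Let $\Omega_1=\B(x,a)$ and $\Omega_2=\B(y,b)$ be disjoint, and let $\Omega=\Omega_1\cup\Omega_2$. Write $m_ju$ for the mean over $\partial\Omega_j$ of the trace of $u|_{\Omega_j}$. Let $H_\gamma$ be the operator in $L^2(\Omega)$ associated with the closed form
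\[
\int_\Omega|\nabla u|^2\quad\text{on}\quad\{u\in H^1(\Omega):m_1u=\gamma\,m_2u\}.
\]
It is a non-negative self-adjoint extension of $-\nabla^2$ with compact resolvent. For $u$ in its domain put $q_ju=\int_{\Omega_j}\nabla^2u$. Testing against the function equal to $\gamma$ on $\Omega_1$ and to $1$ on $\Omega_2$, we see that
\begin{equation}\label{bc}
m_1u=\gamma\,m_2u,\qquad\gamma\,q_1u+q_2u=0.
\end{equation}

\begin{theorem}\label{model}
The heat kernel of $H_\gamma$ takes the value $p_\gamma(t)$ at $(x,y;t)$.
\end{theorem}

\begin{proof}
Let $f\in C_c^\infty(\Omega_2)$, $\Re z>0$ and $u=(H_\gamma+z)^{-1}f$. By \eqref{mean}, $m_1u=A_au(x)$ and $q_1u=B_au(x)$. Green's formula on $\Omega_2$ and \eqref{bc} give
\[
\int f(y')A_{|y'-y|}(z)\,dy'=B_b\,m_2u-A_b\,q_2u=W_\gamma(z)u(x).
\]
Since $f$ lies in the domain of every power of $H_\gamma$, the function $s\mapsto(e^{-sH_\gamma}f)(x)$ is bounded and continuous, and its Laplace transform is $u(x)$. On $\Re z=1$ the product formula gives $|A_r|\leq|A_b|$ for $r\leq b$, and $A_b/W_\gamma$ is admissible. We may therefore invert the transform and let $f$ run through a non-negative approximate identity at $y$. As $A_0=1$, the limit is $p_\gamma(t)$.
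\end{proof}

\subsection{Extremal functions}\label{extremal}

Fix a maximizing $\gamma$, write $W=W_\gamma$ and $V=V_\gamma$, and define
\[
X=T\Big[\frac{zA_aA_b}{W^2}\Big],\qquad Y=T\Big[\frac{B_aB_b}{W^2}\Big],\qquad Z=T\Big[\frac{V}{W^2}\Big].
\]

\begin{lemma}\label{key}
For $\lambda>0$ we have $X(\lambda)\geq0$, $Y(\lambda)\geq0$ and $\lambda Z(\lambda)^2\leq4X(\lambda)Y(\lambda)$.
\end{lemma}

\begin{proof}
Consider the symmetric meromorphic matrix function
\[
M=\frac1W\begin{pmatrix}-A_aA_b&V/2\\ V/2&B_aB_b\end{pmatrix}.
\]
Its quadratic form at $(\tau,\sigma)\in\R^2$ is $(\sigma L_1-\tau)(\sigma L_2+\tau)/(L_1+L_2)$, which has imaginary part
\[
\frac{|\sigma L_2+\tau|^2\Im L_1+|\sigma L_1-\tau|^2\Im L_2}{|L_1+L_2|^2}.
\]
Thus $M$ is a matrix Herglotz function. Its Nevanlinna representation (see e.g.\ \cite{GT}) reads
\[
M(z)=C+C'z-\frac{M_0}{z}+\sum_{n\geq1}\Big(\frac1{\lambda_n}-\frac1{z+\lambda_n}\Big)M_n,
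\]
where all coefficients are real symmetric matrices, $M_n\geq0$ and $\sum_{n\geq1}\|M_n\|\lambda_n^{-2}<\infty$. As $z\to+\infty$ we have $M(z)=O(\sqrt z)$, so $C'=0$, and the upper left entry tends to $0$. At $z=0$ the off-diagonal entry is regular and the lower right entry vanishes. Hence
\begin{gather*}
\frac{A_aA_b}W=\sum_{n\geq0}\frac{\alpha_n}{z+\lambda_n},\qquad
\frac{B_aB_b}W=\sum_{n\geq1}\frac{\beta_n}{\lambda_n}\frac z{z+\lambda_n},\\
\frac V{2W}=\epsilon_0+\sum_{n\geq1}\frac{\epsilon_n}{\lambda_n}\frac z{z+\lambda_n},
\end{gather*}
where $\alpha_n,\beta_n\geq0$, the $\epsilon_n$ are real, and $\epsilon_n^2\leq\alpha_n\beta_n$ for $n\geq1$. On $\Re z=1$ the sums of the absolute values of the terms are $O(|z|)$. After multiplication by an admissible function the series can therefore be inverted term by term.

For $\mu\geq0$ put
\[
\Phi(\mu)=T\Big[\frac zW\Big](\mu),\qquad w(\mu)=T\Big[\frac z{(z+\lambda)W}\Big](\mu).
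\]
Both are positive, since $W/z\in\mathcal S$. We obtain
\[
X(\lambda)=\sum_{n\geq0}\alpha_nw(\lambda_n),\qquad Y(\lambda)=\sum_{n\geq1}\frac{\beta_n}{\lambda_n}w(\lambda_n),
\]
and, using \eqref{critical} for the second identity,
\[
\frac{Z(\lambda)}2=\epsilon_0w(0)+\sum_{n\geq1}\frac{\epsilon_n}{\lambda_n}w(\lambda_n),\qquad0=\epsilon_0\Phi(0)+\sum_{n\geq1}\frac{\epsilon_n}{\lambda_n}\Phi(\lambda_n).
\]
Eliminating $\epsilon_0$ gives
\[
\frac{Z(\lambda)}2=\sum_{n\geq1}\frac{\epsilon_n}{\lambda_n}w(\lambda_n)\theta(\lambda_n),\qquad\theta(\mu)=1-\frac{w(0)\Phi(\mu)}{w(\mu)\Phi(0)}.
\]
We claim that
\begin{equation}\label{theta}
0\leq\theta(\mu)\leq\min(1,\mu/\lambda)\leq\sqrt{\mu/\lambda}.
\end{equation}

Let $f$ and $f_\lambda$ be the inverse Laplace transforms of $z/W$ and $z/((z+\lambda)W)$. As $f$ is log-concave, the ratio
\[
\frac{f_\lambda(s)}{f(s)}=\int_0^\infty e^{-\lambda r}\frac{f(s-r)}{f(s)}\,dr
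\]
is non-decreasing in $s>0$. So is $e^{-\mu(t-s)}$. Chebyshev's integral inequality for these two functions and the measure $f(s)\,ds$ on $(0,t)$ says that $w(\mu)\Phi(0)\geq w(0)\Phi(\mu)$. Thus $\theta\geq0$, and clearly $\theta\leq1$. If $\mu<\lambda$, partial fractions give $w(\mu)=(\Phi(\mu)-\Phi(\lambda))/(\lambda-\mu)$. Since $\Phi$ is strictly decreasing,
\[
1-\theta(\mu)=\frac{\lambda-\mu}{\lambda}\cdot\frac{1-\Phi(\lambda)/\Phi(0)}{1-\Phi(\lambda)/\Phi(\mu)}\geq1-\frac\mu\lambda.
\]
This proves \eqref{theta}. The Cauchy--Schwarz inequality now yields
\[
\frac{\sqrt\lambda\,|Z(\lambda)|}{2}\leq\sum_{n\geq1}\sqrt{\frac{\alpha_n\beta_n}{\lambda_n}}\,w(\lambda_n)\leq\sqrt{X(\lambda)Y(\lambda)}.\qedhere
\]
\end{proof}

Consider the linear forms in $(v_1,v_2)\in\R^2$ given by
\begin{align*}
\sigma&=\gamma^{-1/2}A_a(-\lambda)v_1-\gamma^{1/2}A_b(-\lambda)v_2,\\
\tau&=\gamma^{1/2}B_a(-\lambda)v_1+\gamma^{-1/2}B_b(-\lambda)v_2.
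\end{align*}
By \eqref{mean}, they measure the failure of \eqref{bc} for a solution of $-\nabla^2u=\lambda u$ in $\Omega$ with $u(x)=v_1$ and $u(y)=v_2$. Define functions $P,Q,S$ of $\lambda$ by
\begin{equation}\label{form}
Pv_1^2+2(Q-e^{-t\lambda})v_1v_2+Sv_2^2=2\big(\lambda^{-1}X\tau^2+Y\sigma^2+Z\sigma\tau\big).
\end{equation}
Since $B_r(0)=0$, the function $\lambda^{-1}\tau^2$ is entire and vanishes at $\lambda=0$. So $P,Q,S$ are entire, and they are real on the real axis.

\begin{theorem}\label{dual}
We have $P\in\mathcal P_{2a}$, $Q\in\mathcal P_{a+b}$ and $S\in\mathcal P_{2b}$. For $\lambda\geq0$,
\[
P\geq0,\qquad S\geq0,\qquad(e^{-t\lambda}-Q)^2\leq PS.
\]
Moreover, $P_0(0)+S_0(0)=2E(a,b;t)$.
\end{theorem}

\begin{proof}
By Lemma \ref{key} the form \eqref{form} is non-negative for $\lambda>0$, and by continuity for $\lambda=0$. This gives the three inequalities.

With $A_r,B_r,V,W$ evaluated at $-\lambda$, we have the identity
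\[
-A_aA_b\tau^2+B_aB_b\sigma^2+V\sigma\tau=(\gamma B_a\sigma-A_a\tau)(\gamma^{-1}B_b\sigma+A_b\tau)=-W^2v_1v_2.
\]
Hence, for $\Re\lambda\leq-1$, the main terms in \eqref{T1} contribute exactly $-2e^{-t\lambda}v_1v_2$ to the right hand side of \eqref{form}, and the exponentials cancel. For $\Re\lambda\geq-1$ the functions $e^{-t\lambda},X,Y,Z$ are bounded. So, for all complex $\lambda$ with $|\lambda|\geq1$, the form $Pv_1^2+2Qv_1v_2+Sv_2^2$ is a combination of $\tau^2$, $\sigma^2$, $\sigma\tau$ and $v_1v_2$ with bounded coefficients. The required exponential types follow from \eqref{growth}. As $\lambda\to+\infty$, \eqref{T2} and \eqref{critical} give $X,Y=O(\lambda^{-1})$ and $Z=O(\lambda^{-2})$. Using \eqref{growth} again, we get $P,Q,S=O(\lambda^{-(d+1)/2})$.

Finally, take an orthonormal basis of real eigenfunctions of $H_\gamma$. For such an eigenfunction $u$, with eigenvalue $\lambda$, put $v_1=u(x)$ and $v_2=u(y)$. By \eqref{mean} and \eqref{bc} we have $\sigma=\tau=0$, so \eqref{form} vanishes. Sum over the basis, and apply Lemma \ref{local} to $H_\gamma$ and the pairs $(x,x)$, $(x,y)$, $(y,y)$. In view of Theorem \ref{model}, this gives
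\[
P_0(0)+2\big(Q_0(x-y)-p_\gamma(t)\big)+S_0(0)=0.
\]
Here $p_\gamma(t)=E$, and $Q_0(x-y)=0$ because the two balls are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\Delta_U$ be arbitrary. By Lemma \ref{local}, \eqref{CS} and Theorem \ref{dual},
\[
\|\K_U(x,y;t)-Q_0(x-y)\id\|=\Big\|\int(e^{-t\lambda}-Q)\,d\mu_{xy}\Big\|\leq\sqrt{P_0(0)S_0(0)}\leq E.
\]
This is \eqref{disc}. It also holds for $U=\R^d$, and \eqref{twoE} follows. The value $E\id$ is attained by $H_\gamma$ acting on each component. Conjugating this operator by the change of sign on $\Omega_2$ gives an extension that attains $-E\id$.
\end{proof}

\subsection{Estimates for all times}

We prove Theorem \ref{size}(i). As $E\leq\mathcal E\leq2E$, it is enough to estimate $E$. We use the following fact (\cite[Lemma 5.5]{LV}): a log-concave probability density on $\R$ with variance $\varsigma^2$ is at most $1/\varsigma$ everywhere, and at least $1/(8\varsigma)$ at its mean.

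Let $\gamma,k>0$ be arbitrary. The function
\begin{equation}\label{tilt}
s\mapsto W_\gamma(k^2)e^{-k^2s}p_\gamma(s)
\end{equation}
has Laplace transform $\prod_{n\geq0}(1+z/(k^2+\lambda_n))^{-1}$. It is therefore a log-concave probability density, with mean $W_\gamma'(k^2)/W_\gamma(k^2)$. By \eqref{interlace} and $j_m\asymp m$, its variance is
\[
\sum_{n\geq0}\frac1{(k^2+\lambda_n)^2}\asymp\frac1{k^4}+\sum_{n\geq1}\frac1{(k^2+\ell_n)^2}\asymp\frac{1+Rk}{k^4},
\]
uniformly in $\gamma$.

Put $F(k)=\min_\gamma W_\gamma(k^2)=2\sqrt{(A_aB_aA_bB_b)(k^2)}$. For $s>0$ we have
\[
sI_\nu(s)I_{\nu+1}(s)\asymp\Big(\frac s{1+s}\Big)^de^{2s},\qquad s\frac{d}{ds}\log\big(I_\nu(s)I_{\nu+1}(s)\big)=2s+O(1).
\]
So \eqref{bessel} gives, with constants depending only on $d$,
\begin{equation}\label{F}
F(k)\asymp k^2\Big(\frac1a+k\Big)^{-d/2}\Big(\frac1b+k\Big)^{-d/2}e^{Rk},\qquad\frac{kF'(k)}{F(k)}=Rk+O(1).
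\end{equation}
Also $kF'/F\geq2$, because $A_r,B_r/z\in\mathcal S$. We can thus fix $k>0$ with $kF'(k)/F(k)=2tk^2$. Then $tk^2\geq1$ and $2tk^2-Rk=O(1)$, whence $k-R/2t=O(t^{-1/2})$. It follows that
\begin{equation}\label{saddle}
k\asymp\frac Rt+t^{-1/2},\qquad tk^2-Rk=-\frac{R^2}{4t}+O(1).
\end{equation}

For every $\gamma$, the upper bound for the density \eqref{tilt} shows that $p_\gamma(t)$ is at most a constant times
\begin{equation}\label{order}
\frac{k^2e^{tk^2}}{F(k)\sqrt{1+Rk}}.
\end{equation}
Now choose $\gamma$ with $W_\gamma(k^2)=F(k)$. The non-negative function $s\mapsto W_\gamma(s^2)-F(s)$ has a double zero at $k$, so the mean of \eqref{tilt} is $F'(k)/(2kF(k))=t$. For this $\gamma$, $p_\gamma(t)$ is at least a positive constant times \eqref{order}. Hence $E$ is comparable to \eqref{order}.

Since $t^{-1/2}\leq1/R+R/t$, \eqref{saddle} gives $1/r+k\asymp1/r+R/t$ for each $r\in\{a,b,R\}$. Inserting \eqref{F} and \eqref{saddle} into \eqref{order} proves Theorem \ref{size}(i).

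\subsection{Short-time asymptotics}

We prove Theorem \ref{size}(ii). Put
\[
\delta=\frac t{ab},\qquad\kappa=\frac R{2t},\qquad\bar\omega=\sqrt{\omega_a\omega_b},\qquad c_d=\frac{2^\nu\Gamma(\frac d2)}{\sqrt{2\pi}}.
\]
All error terms below refer to $\delta\to0$ and are uniform in every other parameter except $d$. Each of $\kappa a$, $\kappa b$ and $t\kappa^2$ is at least $1/(2\delta)$. For $r\in\{a,b\}$ and $\Re k\geq\kappa$, the asymptotics of $I_\nu$ and $I_{\nu+1}$ give
\[
A_r(k^2)=c_d(rk)^{-\frac{d-1}2}e^{rk}(1+O(\delta)),\qquad\Lambda_r(k^2)=\omega_rk(1+O(\delta)).
\]
As $\omega_1c_d^2=(4\pi)^{\nu}\Gamma(\frac d2)$, it follows that
\[
W_\gamma(k^2)=\frac{\gamma\omega_a+\gamma^{-1}\omega_b}{\bar\omega}\,(4\pi)^\nu\Gamma(\tfrac d2)\,k^{2-d}e^{Rk}(1+O(\delta)).
\]
Let $g$ be holomorphic and polynomially bounded in the region $\Re\sqrt z\geq\kappa$. We deform the line $\Re z=\kappa^2$ into the parabola $z=k^2$, $k=\kappa(1+iu)$, $u\in\R$. This is permitted, since between the two curves $e^{tk^2-Rk}$ decays faster than any power of $|k|$. On the parabola $tk^2-Rk=-R^2/4t-t\kappa^2u^2$. With $E_0$ as in \eqref{E0}, we get
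\begin{equation}\label{steepest}
\frac1{2\pi i}\int_{\Re z=\kappa^2}\frac{e^{tz}g(z)}{W_\gamma(z)}\,dz=\frac{2\bar\omega E_0}{\gamma\omega_a+\gamma^{-1}\omega_b}\int_\R g(k^2)(1+iu)^{d-1}(1+O(\delta))\,dG(u).
\end{equation}
Here $G$ is the centred Gaussian probability measure with variance $1/(2t\kappa^2)\leq\delta$. Taking $g=1$ and maximizing over $\gamma$ gives $E=E_0(1+O(\delta))$. It also shows that a maximizing $\gamma$ satisfies $\gamma\omega_a\sim\gamma^{-1}\omega_b\sim\bar\omega$. For this $\gamma$, both $L_1(k^2)$ and $L_2(k^2)$ equal $\bar\omega k(1+o(1))$.

By Theorem \ref{exact}, it remains to show that
\begin{equation}\label{centre}
\sup_{x,y\in\R^d}|Q_0(x-y)-K_0(x,y;t)|=o(E_0).
\end{equation}
For $\xi>0$ and $k=\kappa(1+iu)$ put
\[
\chi=\frac{\kappa^2+\xi^2}{k^2+\xi^2}-1=\frac{\kappa^2-k^2}{k^2+\xi^2}=\frac{\kappa^2-k^2}{\kappa^2+\xi^2}(1+\chi).
\]
Since $|k^2+\xi^2|=|k+i\xi||k-i\xi|\geq\kappa^2$, the second expression gives $|\chi|\leq|u|(2+|u|)$. The third then gives
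\[
|\chi|\leq\frac{\kappa^2}{\kappa^2+\xi^2}\,|u|(2+|u|)^3.
\]
The numbers $X(\xi^2)$, $Y(\xi^2)$ and $Z(\xi^2)$ are given by \eqref{steepest} with $g(k^2)$ equal to
\[
\frac{k^2}{L_1+L_2}\cdot\frac{1+\chi}{\kappa^2+\xi^2},\qquad\frac{L_1L_2}{L_1+L_2}\cdot\frac{1+\chi}{\kappa^2+\xi^2},\qquad\frac{L_1-L_2}{L_1+L_2}\cdot\frac{\chi}{\kappa^2+\xi^2},
\]
respectively. In the last case \eqref{critical} allowed us to replace $1+\chi$ by $\chi$. Therefore
\begin{equation}\label{XYZ}
\Big(2\bar\omega X(\xi^2),\ \frac{2Y(\xi^2)}{\bar\omega},\ \xi Z(\xi^2)\Big)=\frac{\kappa E_0}{\kappa^2+\xi^2}\big((1,1,0)+o(1)\big).
\end{equation}

Let $\varphi=(d-1)\pi/4$. For all $r,\xi>0$, the asymptotics of $J_\nu$ and $J_{\nu+1}$ give
\begin{align*}
A_r(-\xi^2)&=2c_d(r\xi)^{-\frac{d-1}2}\big(\cos(r\xi-\varphi)+O(\tfrac1{1+r\xi})\big),\\
B_r(-\xi^2)&=-2c_d\,\omega_r\xi\,(r\xi)^{-\frac{d-1}2}\big(\sin(r\xi-\varphi)+O(\tfrac1{1+r\xi})\big).
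\end{align*}
In particular $V(-\xi^2)=O(\xi^{2-d})$. By \eqref{form},
\[
Q(\lambda)-e^{-t\lambda}=2\lambda^{-1}(B_aB_b)(-\lambda)X(\lambda)-2(A_aA_b)(-\lambda)Y(\lambda)-V(-\lambda)Z(\lambda).
\]
Together with \eqref{XYZ} this shows that $\xi^{d-1}(e^{-t\xi^2}-Q(\xi^2))$ equals
\[
4\omega_1c_d^2\,\frac{\kappa E_0}{\kappa^2+\xi^2}\Big(\cos(R\xi-2\varphi)+O\Big(\frac1{1+\xi\min(a,b)}\Big)+o(1)\Big).
\]
To obtain $K_0(x,y;t)-Q_0(x-y)$ we multiply by $(2\pi)^{-d}\omega_1A_{|x-y|}(-\xi^2)$ and integrate over $\xi>0$. Note that $|A_r(-\xi^2)|\leq1$, this being a spherical mean of a plane wave. After the substitution $\xi=\kappa\zeta$, the error terms contribute $o(E_0)$ by dominated convergence. The main term is a constant multiple of
\[
E_0\int_0^\infty\frac{A_r(-\zeta^2)}{1+\zeta^2}\cos(\kappa R\zeta-2\varphi)\,d\zeta,\qquad r=\kappa|x-y|.
\]
Since $d\geq2$, we have $A_r(-\zeta^2)\to0$ as $r\to\infty$. Hence $r\mapsto A_r(-\zeta^2)/(1+\zeta^2)$ extends to a continuous map from $[0,\infty]$ to $L^1(0,\infty)$, and its range is compact. The Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1$, and $\kappa R\to\infty$. This proves \eqref{centre} and completes the proof of Theorem \ref{size}.

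\section{Dirichlet and Neumann boundary conditions}\label{DN}

In our notation, the minorant and majorant of Carneiro and Littmann (\cite{CL}) are
\begin{align*}
\psi^-(\lambda)&=e^{-t\lambda}-A_a(-\lambda)^2\,T[1/A_a^2](\lambda),\\
\psi^+(\lambda)&=e^{-t\lambda}+\lambda^{-1}B_a(-\lambda)^2\,T[z/B_a^2](\lambda).
\end{align*}
We check the properties that we need.

\begin{proof}[Proof of Theorem \ref{diagonal}]
Since $A_a^2$ and $(B_a/z)^2$ belong to $\mathcal S$, the inverse Laplace transforms of $1/A_a^2$ and $z/B_a^2$ are non-negative. So $\psi^-\leq e^{-t\lambda}\leq\psi^+$ for $\lambda\geq0$. By \eqref{T1} the exponentials in $\psi^\pm$ cancel when $\Re\lambda\leq-1$, and \eqref{growth}, \eqref{T1} and \eqref{T2} show that $\psi^\pm\in\mathcal P_{2a}$. Lemma \ref{local} now gives
\[
\psi^-_0(0)\id\leq\K_U(x,x;t)\leq\psi_0^+(0)\id.
\]
For the Dirichlet Laplacian on $\B(x,a)$, \eqref{mean} shows that $\mu_{xx}$ is supported on the zeros of $A_a(-\lambda)$. There $\psi^-=e^{-t\lambda}$, so $\psi_0^-(0)=K_a^{(D)}(t)$. For the Neumann Laplacian, $\mu_{xx}$ is supported on the zeros of $B_a(-\lambda)$. There $\psi^+=e^{-t\lambda}$, so $\psi_0^+(0)=K_a^{(N)}(t)$.
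\end{proof}

If $a=b$, then $W_\gamma=(\gamma+\gamma^{-1})A_aB_a$ and the maximizer is $\gamma=1$. The operator $H_1$ splits into parts that are even and odd under exchange of the two balls. On radial functions these are the Neumann and the Dirichlet Laplacian. Thus
\[
2E(a,a;t)=K_a^{(N)}(t)-K_a^{(D)}(t).
\]
Letting $t\to\infty$ for the Neumann Laplacian on a ball, we see that the factor $2$ in \eqref{twoE} cannot be lowered. For $t\to0$, the two differences $K_a^{(N)}(t)-(4\pi t)^{-d/2}$ and $(4\pi t)^{-d/2}-K_a^{(D)}(t)$ add up to $2E$, and by Theorem \ref{size}(ii) neither exceeds $(1+o(1))E$. So each of them is asymptotic to $E_0$.

On the diagonal, the constant in \eqref{E0} is therefore optimal already for the Dirichlet condition alone, and for the Neumann condition alone. In particular, $\alpha=d-\frac12$ is the least exponent for which the short-time Neumann estimate
\[
K_U(x,x;t)\leq(4\pi t)^{-d/2}+C(x)\,t^{-\alpha}e^{-\rho(x)^2/t}
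\]
holds for all smooth bounded domains. An estimate of this form was asked for by Lacey (\cite{Lacey}), and was proved with a larger exponent in \cite[Section 4]{LS}.

\section{Semi-bounded extensions}\label{semi}

Robin conditions may produce negative spectrum. To include them, let $\Theta\geq0$ and consider self-adjoint extensions with $\Delta_U\geq-\Theta$. Put
\[
\tilde A_r(z)=A_r(z+\Theta),\qquad\tilde B_r(z)=B_r(z+\Theta)-\Lambda_r(\Theta)A_r(z+\Theta),
\]
and define $\tilde E(a,b;t)$ by \eqref{defE} with $\tilde A_r,\tilde B_r$ in place of $A_r,B_r$.

\begin{theorem}
For the class of self-adjoint extensions with $\Delta_U\geq-\Theta$, Theorem \ref{exact} holds with $e^{\Theta t}\tilde E$ in place of $E$, and with $Q_0$ depending also on $\Theta$. Theorem \ref{diagonal} holds with the Neumann condition on the ball replaced by the Robin condition $\partial_nu=\omega_a^{-1}\Lambda_a(\Theta)u$, where $n$ is the outward normal.
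\end{theorem}

\begin{proof}
We apply the arguments of Sections \ref{speed}--\ref{extremal} and \ref{DN} to the non-negative operator $\Delta_U+\Theta$, whose heat kernel is $e^{-\Theta t}\K_U$. Three things have to be checked.

First, Lemma \ref{local} holds with $\psi(|\xi|^2+\Theta)$ in the definition of $\psi_0$. The proof is the same, because the Klein--Gordon equation also has unit propagation speed.

Second, we have
\[
\frac{\tilde B_r(z)}{\tilde A_r(z)}=\frac{2\omega_r}r\sum_{m=1}^\infty\frac{j_m^2}{j_m^2+r^2\Theta}\cdot\frac z{z+\Theta+j_m^2/r^2}.
\]
Like \eqref{Lambda}, this is a positive combination of the functions $z/(z+\ell)$, where $-\ell$ runs over the zeros of $\tilde A_r$, and it is asymptotic to $\omega_r\sqrt z$ as $z\to+\infty$. The bound \eqref{growth} persists, and $\tilde A_r\in\mathcal S$. Interlacing and Hadamard's theorem give $\tilde B_r/z\in\mathcal S$. Also $\tilde A_0=1$, and $|\tilde A_r|\leq|\tilde A_b|$ on $\Re z=1$ for $r\leq b$. Apart from \eqref{mean} and Green's formula, these are the only properties of $A_r,B_r$ used in the proofs of Theorems \ref{exact} and \ref{diagonal}.

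Third, define $H_\gamma$ on the same form domain as before by the closed form
\[
\int_\Omega\big(|\nabla u|^2+\Theta|u|^2\big)-\Lambda_a(\Theta)|m_1u|^2-\Lambda_b(\Theta)|m_2u|^2.
\]
This form is non-negative. Indeed, on a ball of radius $r$ the minimum of $\int(|\nabla u|^2+\Theta|u|^2)$ over functions with boundary mean $1$ is $\Lambda_r(\Theta)$, attained by the radial solution of $\nabla^2u=\Theta u$. Replace $q_1$ by $q_1-\Lambda_a(\Theta)m_1$ and $q_2$ by $q_2-\Lambda_b(\Theta)m_2$. Then \eqref{bc} holds, by the same test function. For solutions of $\nabla^2u=(z+\Theta)u$ in $\Omega_1$, \eqref{mean} gives $m_1u=\tilde A_a(z)u(x)$ and $q_1u=\tilde B_a(z)u(x)$, and similarly in $\Omega_2$. Green's formula in the proof of Theorem \ref{model} also keeps its form.

Finally, the Robin Laplacian in the statement has the positive eigenfunction $A_{|\cdot|}(\Theta)$ with eigenvalue $-\Theta$, so it belongs to the class considered. If one of its eigenfunctions, with eigenvalue $\lambda-\Theta$, does not vanish at the centre, then $\tilde B_a(-\lambda)=0$ by \eqref{mean}. It therefore takes the place of the Neumann Laplacian in Section \ref{DN}.
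\end{proof}

\end{document}
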